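\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\renewcommand{\S}{\mathcal S}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[Th]{Definition}
\newtheorem{oss}[Th]{Remark}
\newtheorem{example}[Th]{Example}

\begin{document}

\title[Fully degenerate discounted equations]{Convergence of the set of solutions for fully degenerate discounted Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vanishing discount, viscosity solutions, weak KAM theory, renormalized Mather measures}

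\begin{abstract}
We consider the equation
$$\lambda\alpha(x)u(x)+H(x,D_xu)=c_H$$
on a closed manifold, where $H$ is convex and coercive with critical value $c_H$. The function $\alpha$ may change sign, and it may vanish on some or all of the Mather set. Under a condition that holds whenever $\alpha\ge0$ near the Aubry set, we prove that the whole set of solutions converges as $\lambda\to0$, and we compute its limit. The selection is governed by renormalized limits of almost minimizing measures, which Mather measures do not determine. A smooth example shows that $\alpha\ge0$ on the Aubry set is not enough: it has uniformly bounded solutions, but no convergent family of solutions.
\end{abstract}

\maketitle

\section*{Introduction}

Adding a small term $\lambda u$ to a stationary Hamilton--Jacobi equation makes it well posed. Lions, Papanicolaou and Varadhan \cite{LPV} solved the critical equation $H(x,D_xu)=c_H$ by letting $\lambda$ go to $0$ along a subsequence. For convex Hamiltonians, Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} showed that no extraction is needed and that Mather measures select the limit. Convergence may fail without convexity \cite{Zi}.

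When the interest rate depends on the state, the equation becomes
$$\lambda\alpha(x)u(x)+H(x,D_xu)=c_H.$$
Zavidovique \cite{Z} proved that it has a unique solution, which converges as $\lambda\to0$, if $\alpha\ge0$ everywhere and $\alpha>0$ on the projected Aubry set $\A$. Chen, Fathi, Zavidovique and Zhang \cite{CFZZ} replaced the second condition by the positivity of the integral of $\alpha$ against each Mather measure. Davini, Ni, Yan and Zavidovique \cite{DNYZ} then showed that this integral condition alone makes every bounded family of solutions converge. These two papers also allow a nonlinear dependence on $u$, which we do not consider. More recently, Ni, Yan and Zavidovique \cite{NYZ1,NYZ2} studied the largest solution when $\alpha$ is positive on an isolated part of $\A$ and has negative means on the rest.

In all these works, no Mather measure is carried by the zero set of $\alpha$. For $\alpha\ge0$ this is exactly the condition for uniqueness; see \cite{JYZ} for Tonelli Hamiltonians, and \cite{JMT,LZ} for the structure of the solutions at fixed $\lambda$. Our aim is to find the vanishing discount limit when this condition fails.

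Two things change. First, there are many solutions, so the object that should converge is the set of solutions. Second, a Mather measure $m$ carried by $\{\alpha=0\}$ makes the usual constraint $\int\alpha u\,dm\le0$ void. Nearby measures may nevertheless impose a constraint, if their action is small compared with the amount of discount they see. We record these constraints in \emph{renormalized Mather measures}.

We prove that the set of solutions converges whenever all renormalized Mather measures have positive mass. This covers every $\alpha$ that is nonnegative near $\A$, with no positivity assumption, and also every $\alpha$ allowed in \cite{Z,CFZZ,DNYZ}. In particular, in the theorem of \cite{Z}, positivity of $\alpha$ at a single point of $\A$ is enough for the largest solution to converge. We also show that ``positive mass'' cannot be relaxed to ``nonnegative mass'', nor ``near $\A$'' to ``on $\A$''. The proofs use convexity and duality instead of minimizing curves.

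\subsection*{Organization of the paper}
Section \ref{setting} contains the definitions and the statements, and Section \ref{general} the classical facts we rely on.

Renormalized Mather measures are studied in Section \ref{renorm}.

In Section \ref{discounted} we build subsolutions and solutions of the discounted equation, and prove a comparison principle that allows $\alpha$ to change sign.

The convergence results are proved in Section \ref{convergence}, and Section \ref{formula} makes the limit explicit.

The counterexample is given in Section \ref{counter}.

\section{Setting and main results}\label{setting}

Let $M$ be a closed connected Riemannian manifold and $\PP(M)$ the set of its Borel probability measures. Convergence is uniform for functions and weak-$*$ for measures. The Hamiltonian $H:T^*M\to\R$ is continuous and satisfies
\begin{itemize}
\item[(H1)] (Convexity) $H(x,\cdot)$ is convex for each $x\in M$.
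\item[(H2)] (Coercivity) $H(x,p)\to+\infty$ as $\|p\|_x\to+\infty$, uniformly in $x$.
\end{itemize}
Its critical value is written $c_H$ or $c(H)$, and its projected Aubry set is $\A$. Solutions, subsolutions and supersolutions are continuous and understood in the viscosity sense. Let $\S$ be the set of critical subsolutions, that is, of subsolutions of $H(x,D_xu)=c_H$. The Ma\~n\'e potential is
$$\Phi(y,x)=\max_{w\in\S}\big(w(x)-w(y)\big).$$
For $y\in\A$ it coincides with the Peierls barrier $h(y,x)$.

We fix a continuous function $\alpha:M\to\R$ and study, for $\lambda>0$,
\begin{equation}\label{HJ}
\lambda\alpha(x)u(x)+H(x,D_xu)=c_H,\qquad x\in M.\tag{HJ-$\lambda$}
\end{equation}

The \emph{action} of $m\in\PP(M)$ is
$$I(m)=\sup_{\varphi\in C^1(M)}\int_M\big(c_H-H(x,D_x\varphi)\big)\,dm(x).$$
It is nonnegative, and we call $m$ a \emph{Mather measure} if $I(m)=0$. These are the usual projected Mather measures (Remark \ref{usual}).

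\begin{df}
The \emph{undiscounted Mather set} $\MM_0$ is the closure of the union of the supports of all Mather measures carried by $\{\alpha=0\}$.

A \emph{renormalized Mather measure} is a signed measure on $M$ of the form
\begin{equation}\label{defnu}
\nu=\lim_{n\to\infty}\frac{\alpha\,m_n}{\int|\alpha|\,dm_n},
\end{equation}
where $m_n\in\PP(M)$, $\int|\alpha|\,dm_n>0$ and $I(m_n)\big/\int|\alpha|\,dm_n\to0$. The set of these measures is denoted by $\NN$.
\end{df}

Either of $\MM_0$ and $\NN$ may be empty, but not both. Indeed Mather measures exist, and one that is not carried by $\{\alpha=0\}$ can be used as a constant sequence in \eqref{defnu}. Our hypothesis is
\begin{itemize}
\item[($\alpha$+)] (Positive mass) $\nu(M)>0$ for every $\nu\in\NN$.
\end{itemize}
By Proposition \ref{criteria}, it holds whenever $\alpha\ge0$ in a neighborhood of $\A$. It also holds when $\int\alpha\,dm>0$ for all Mather measures $m$.

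\begin{df}
We set
$$\S_*=\Big\{w\in\S:\ \int w\,d\nu\le0\ \text{ for all }\nu\in\NN\Big\},\qquad u_0=\sup_{w\in\S_*}w,$$
and, for $g\in C(M)$,
$$Bg(x)=\min_{y\in\MM_0}\big(g(y)+\Phi(y,x)\big),\qquad \TT g=\min(u_0,Bg).$$
Thus $u_0\equiv+\infty$ if $\NN=\varnothing$, and by convention $Bg\equiv+\infty$ if $\MM_0=\varnothing$.
\end{df}

Under ($\alpha$+), the function $\TT g$ is finite. It depends only on the restriction of $g$ to $\MM_0$. Here is the main result.

\begin{Th}\label{main}
Assume \textup{($\alpha$+)}.
\begin{enumerate}
\item For every $g\in C(M)$ there are solutions $u_\lambda$ of \eqref{HJ}, defined for all small $\lambda>0$, such that $u_\lambda\to\TT g$ as $\lambda\to0$.
\item If $\lambda_n\to0$, if $u_n$ solves \eqref{HJ} with $\lambda=\lambda_n$, and if $\lambda_n\|u_n\|_\infty\to0$, then $\|u_n-\TT u_n\|_\infty\to0$.
\item A bounded family of solutions converges on $M$ as $\lambda\to0$ if and only if it converges on $\MM_0$. If $\alpha\ge0$ on $M$, boundedness need not be assumed.
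\end{enumerate}
\end{Th}

The first two items imply that the set of solutions of \eqref{HJ} converges, in the sense of Kuratowski, to the set of critical solutions $\{\TT g:\ g\in C(M)\}$. When $\MM_0=\varnothing$ the limit is the single function $u_0$, and we recover the convergence theorems of \cite{Z,CFZZ,DNYZ} for \eqref{HJ}. We will also prove that, under ($\alpha$+) and if $\NN\neq\varnothing$,
$$u_0(x)=\min_{\nu\in\NN}\frac1{\nu(M)}\int_M\Phi(y,x)\,d\nu(y).$$

For the largest solution, measures of either sign of mass can be allowed.

\begin{Th}\label{largest}
Assume that some $\nu\in\NN$ has positive mass, and that
\begin{itemize}
\item[\textup{($\alpha$S)}] there is $w_*\in\S$ such that $\int w_*\,d\nu<0$ for every $\nu\in\NN$.
\end{itemize}
Then \eqref{HJ} has a largest solution $\bar u_\lambda$ for all small $\lambda>0$, and $\bar u_\lambda\to u_0$ as $\lambda\to0$.
\end{Th}

Condition ($\alpha$+) implies ($\alpha$S). The following consequences can be stated without measures.

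\begin{cor}\label{cor}
\begin{enumerate}
\item If $\alpha\ge0$ near $\A$ and $\alpha>0$ at one point of $\A$, then the largest solution of \eqref{HJ} exists for small $\lambda$ and converges to a critical solution.
\item Let $\alpha\ge0$ be any continuous function that is not identically zero. Let $c=c_H$, or more generally let $c$ be any constant such that $\lambda\alpha u+H(x,D_xu)=c$ has a solution for some $\lambda>0$. Then
$$t_*=\max\{t\in\R:\ c(H+t\alpha)=c\}$$
is well defined, this equation has a largest solution $\bar u_\lambda$ for small $\lambda$, and $\bar u_\lambda-t_*/\lambda$ converges to a solution of $H(x,D_xu)+t_*\alpha=c$.
\end{enumerate}
\end{cor}

When $\MM_0\neq\varnothing$, the limits in Theorem \ref{main} are not bounded from below. All limits of solutions lie in the equi-Lipschitz set $\S_*$ (Proposition \ref{subconv}), so this conclusion requires $\nu(M)\ge0$ for all $\nu\in\NN$. Our last theorem shows that this necessary condition is not sufficient.

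\begin{Th}\label{sharp}
On the two-dimensional torus there are a $C^\infty$ Tonelli Hamiltonian $H$ and a $C^\infty$ function $\alpha$ such that:
\begin{enumerate}
\item $\alpha=0$ on $\A$, and $\nu(M)=0$ for every $\nu\in\NN$;
\item for all small $\lambda>0$, \eqref{HJ} has a solution bounded independently of $\lambda$;
\item no family $(u_\lambda)_{0<\lambda<\lambda_0}$ of solutions converges as $\lambda\to0$.
\end{enumerate}
\end{Th}

\section{Generalities on convex Hamilton--Jacobi equations}\label{general}

From now on we subtract a constant from $H$ so that $c_H=0$. For $f\in C(M)$, we write $H(x,Du)\le f$ when $u$ is a subsolution of $H(x,D_xu)=f(x)$. The following facts are classical; see \cite{barles,FS} and \cite[Sections 2 and 3]{Z}.

\begin{prop}\label{classical}
Let $f\in C(M)$.
\begin{enumerate}
\item $H(x,Du)\le f$ if and only if $u$ is Lipschitz and the inequality holds almost everywhere. The Lipschitz constant is bounded in terms of $H$ and of an upper bound for $f$.
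\item If $H(x,Du)\le f$ and $\eps>0$, there is a smooth $u_\eps$ with $\|u_\eps-u\|_\infty\le\eps$ and $H(x,D_xu_\eps)\le f(x)+\eps$ on $M$.
\item Subsolutions and supersolutions are stable under uniform convergence of $u$ and $f$.
\item The supremum and the infimum of a family of subsolutions are subsolutions, provided they are finite.
\item $c(H+f)$ is the least $c$ for which $H+f=c$ has a subsolution, and the only $c$ for which it has a solution. It is nondecreasing and $1$-Lipschitz in $f$.
\end{enumerate}
\end{prop}

By (4), the functions $\Phi(y,\cdot)$ and $-\Phi(\cdot,x)$ belong to $\S$. If $\MM_0\ne\varnothing$, then $Bg$ is the largest element of $\S$ that lies below $g$ on $\MM_0$.

Let $\S_\lambda$ be the set of subsolutions of \eqref{HJ}. Taking $f=-\lambda\alpha u$ in (1) and (3), we see that $\S_\lambda$ is closed, convex and stable under the maximum of two functions, and that its bounded subsets are equi-Lipschitz. None of this depends on the sign of $\alpha$.

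We will also use that a nonempty compact subset of $C(M)$ which is stable under maxima has a largest element. It is obtained by maximizing the integral against the volume.

The Aubry set enters only through the following result of Fathi and Siconolfi \cite{FS}.

\begin{Th}\label{aubry}
If $\beta\ge0$ is continuous and $H(x,Dw)\le-\beta$ for some $w$, then $\beta=0$ on $\A$. There is such a pair $(w,\beta)$ with $\beta>0$ on $M\setminus\A$.
\end{Th}

Finally we need a standard duality formula. Duality was used for the vanishing discount problem in \cite{IMT}. Note that $I$ is convex and lower semicontinuous, and that $I\ge0$ by Proposition \ref{classical}(2).

\begin{lemma}\label{duality}
Let $f\in C(M)$ and let $K\subset M$ be compact and nonempty. Then
\begin{equation}\label{minimax}
\inf_{\varphi\in C^1(M)}\max_{x\in K}\big(H(x,D_x\varphi)+f(x)\big)=\max_{m\in\PP(K)}\Big(\int f\,dm-I(m)\Big).
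\end{equation}
Moreover, there is $\psi$ with $H(x,D\psi)\le-f$ if and only if $\int f\,dm\le I(m)$ for all $m\in\PP(M)$.
\end{lemma}

\begin{proof}
The quantity $\int(H(x,D_x\varphi)+f)\,dm$ is convex and continuous in $\varphi\in C^1(M)$. It is affine and continuous in $m$ on the compact convex set $\PP(K)$. The minimax theorem \cite{Sion} allows us to exchange $\inf_\varphi$ and $\max_m$, which gives \eqref{minimax}. For $K=M$, the left-hand side is $c(H+f)$ by Proposition \ref{classical}(2) and (5). The last assertion follows.
\end{proof}

Taking $K=M$ and $f=0$ shows that Mather measures exist.

\begin{oss}\label{usual}
Suppose that $H$ is superlinear, with Lagrangian $L$. Let $J(m)$ be the minimum of $\int L\,d\mu$ over the closed probability measures $\mu$ on $TM$ that project to $m$. This function is convex. It is lower semicontinuous because closed measures of bounded action form a compact set. Ma\~n\'e's formula (see \cite{DFIZ}), applied to $L-f$, reads $c(H+f)=\max_m\big(\int f\,dm-J(m)\big)$. So $I$ and $J$ have the same convex conjugate, and $I=J$. This identification is only needed to compare our statements with earlier ones.
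\end{oss}

\section{Renormalized Mather measures}\label{renorm}

The elements of $\NN$ have total variation at most $1$, and $\NN$ is closed by a diagonal argument. Hence $\NN$ is compact. Under ($\alpha$+) the masses $\nu(M)$ are thus bounded below by a positive constant. It follows that ($\alpha$S) holds with $w_*=w-k$, for any $w\in\S$ and $k$ large.

The next lemma is the reason for the definition of $\NN$. It turns strict constraints into a subsolution whose strictness is proportional to $|\alpha|$. This is the size of the errors that we will have to absorb.

\begin{lemma}\label{key}
Let $f\in C(M)$.
\begin{enumerate}
\item If $H(x,D\psi)\le-\alpha f+\theta|\alpha|$ for some $\psi$ and some $\theta\in\R$, then $\int f\,d\nu\le\theta$ for all $\nu\in\NN$.
\item If $\int f\,d\nu<0$ for all $\nu\in\NN$, then there are $\tau,\delta>0$ and $\psi$ such that
\begin{equation}\label{psi}
H(x,D\psi)\le-\tau\big(\alpha f+\delta|\alpha|\big).
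\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m_n$ be as in \eqref{defnu}. Lemma \ref{duality} gives $\int\alpha f\,dm_n\le\theta\int|\alpha|\,dm_n+I(m_n)$. Divide by $\int|\alpha|\,dm_n$ and let $n\to\infty$.

(2) Suppose that \eqref{psi} cannot be satisfied with $\tau=\delta=1/n$, for any $n$. By Lemma \ref{duality} there are $m_n\in\PP(M)$ such that
$$\frac1n\int\Big(\alpha f+\frac{|\alpha|}n\Big)dm_n>I(m_n)\ge0.$$
Then $\int|\alpha|\,dm_n>0$ and $I(m_n)\le\frac1n(\|f\|_\infty+1)\int|\alpha|\,dm_n$. A subsequence therefore defines some $\nu\in\NN$. The displayed inequality gives $\int f\,d\nu\ge0$, a contradiction.
\end{proof}

\begin{prop}\label{criteria}
\begin{enumerate}
\item Every $\nu\in\NN$ is supported in $\A$. If $\alpha\ge0$ near $\A$, every $\nu\in\NN$ is a probability measure, so that \textup{($\alpha$+)} holds.
\item If $\int\alpha\,dm>0$ for all Mather measures $m$, then $\MM_0=\varnothing$ and $\NN$ consists of the measures $\alpha m/\int|\alpha|\,dm$, with $m$ a Mather measure. In particular \textup{($\alpha$+)} holds.
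\item If $\alpha$ is not identically zero on $\A$, then $\NN\ne\varnothing$.
\item Condition \textup{($\alpha$+)} holds if and only if there are $\tau,\delta>0$ and $\psi$ with
\begin{equation}\label{psiplus}
H(x,D\psi)\le\tau\big(\alpha-\delta|\alpha|\big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $m_n$ be as in \eqref{defnu}, and let $\beta$ be given by the second part of Theorem \ref{aubry}. Lemma \ref{duality} gives $\int\beta\,dm_n\le I(m_n)$. Hence $m_n(M\setminus O)=o\big(\int|\alpha|\,dm_n\big)$ for every open set $O\supset\A$. Both assertions follow.

(2) In \eqref{defnu} we have $I(m_n)\to0$. By lower semicontinuity, a subsequence of $(m_n)$ converges to a Mather measure $m$. Since $\int|\alpha|\,dm>0$, we get $\nu=\alpha m/\int|\alpha|\,dm$. The rest is immediate.

(3) If $\NN=\varnothing$, Lemma \ref{key}(2) applies to $f=0$ and gives $H(x,D\psi)\le-\tau\delta|\alpha|$. Then $\alpha=0$ on $\A$ by Theorem \ref{aubry}.

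(4) Apply Lemma \ref{key}(2) with $f=-1$ in one direction, and Lemma \ref{key}(1) with $f=-\tau$ and $\theta=-\tau\delta$ in the other.
\end{proof}

Under ($\alpha$+) the measures $\nu$ need not be positive. They are nevertheless monotone on critical subsolutions.

\begin{lemma}\label{monotone}
Assume \textup{($\alpha$+)}. If $w_1,w_2\in\S$ and $w_2\le w_1$, then $\int w_2\,d\nu\le\int w_1\,d\nu$ for all $\nu\in\NN$.
\end{lemma}

\begin{proof}
Let $\psi$ satisfy \eqref{psiplus}. Put $z=w_1-w_2\ge0$ and $\varphi=\frac12(w_1+w_2)+\eps z(\psi-w_1)$. Almost everywhere,
$$D\varphi=\Big(\frac12+\eps(\psi-w_1)-\eps z\Big)Dw_1+\Big(\frac12-\eps(\psi-w_1)\Big)Dw_2+\eps z\,D\psi.$$
For small $\eps>0$ this is a convex combination, so $H(x,D\varphi)\le\eps\tau\alpha z$. Lemma \ref{key}(1) with $f=-\eps\tau z$ and $\theta=0$ gives $\int z\,d\nu\ge0$.
\end{proof}

\section{The degenerate discounted equation}\label{discounted}

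\subsection{Subsolutions}

\begin{lemma}\label{recovery}
Let $f,\tau,\delta,\psi$ satisfy \eqref{psi}. For $w\in\S$ and $0<s\le\tau$, set $w^s=(1-s/\tau)w+(s/\tau)\psi$. If $\lambda>0$ and $k\in\R$ are such that
$$\Big\|\frac\lambda s(w^s+k)-f\Big\|_\infty\le\delta,$$
then $w^s+k\in\S_\lambda$.
\end{lemma}

\begin{proof}
By convexity, $H(x,Dw^s)\le-s(\alpha f+\delta|\alpha|)$. By assumption, $\lambda\alpha(w^s+k)\le s(\alpha f+\delta|\alpha|)$.
\end{proof}

\begin{prop}\label{subconv}
\begin{enumerate}
\item Every $u\in\S_\lambda$ satisfies $\int u\,d\nu\le0$ for all $\nu\in\NN$. If $\lambda_n\to0$, any bounded sequence $u_n\in\S_{\lambda_n}$ has a subsequence converging to an element of $\S_*$.
\item Assume \textup{($\alpha$S)}. Every $w\in\S_*$ is the limit, as $\lambda\to0$, of functions $w_\lambda\in\S_\lambda$ defined for all small $\lambda$. Moreover $\S_*$ is stable under maxima.
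\end{enumerate}
\end{prop}

\begin{proof}
(1) Use Lemma \ref{key}(1) with $f=\lambda u$ and $\theta=0$, then the Ascoli theorem and stability.

(2) Suppose first that $\int w\,d\nu<0$ for all $\nu\in\NN$. Apply Lemma \ref{key}(2) with $f=w$, and Lemma \ref{recovery} with $s=\lambda$ and $k=0$. Since $w^\lambda\to w$, we get $w^\lambda\in\S_\lambda$ for small $\lambda$. Thus $\operatorname{dist}(w,\S_\lambda)\to0$.

A general $w\in\S_*$ is the limit of the functions $(1-\eps)w+\eps w_*$, which satisfy the strict inequalities. So again $\operatorname{dist}(w,\S_\lambda)\to0$. Finally each $\S_\lambda$ is stable under maxima, and by (1) this property passes to $\S_*$.
\end{proof}

\subsection{Solutions}

We use Perron's method \cite{Ishii}. The point is that prescribing values on $\MM_0$ does not destroy the supersolution property there.

\begin{lemma}\label{perron}
Let $w\in\S_\lambda$, and let $E$ be either $\varnothing$ or $\MM_0$. If the set
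$$\FF_\lambda(w,E)=\{v\in\S_\lambda:\ v\ge w\text{ on }M,\ v=w\text{ on }E\}$$
is bounded, then it has a largest element, which is a solution of \eqref{HJ}.
\end{lemma}

\begin{proof}
The set is compact and stable under maxima, so it has a largest element $U$. Suppose that $U$ is not a supersolution. Then there are $y\in M$ and a $C^1$ function $\varphi$ such that $U-\varphi$ has a strict local minimum equal to $0$ at $y$, and $\lambda\alpha(y)\varphi(y)+H(y,D_y\varphi)<0$.

For any small closed ball $O$ around $y$ we can choose $\kappa>0$ such that $\varphi+\kappa$ satisfies the same strict inequality on $O$, and $\varphi+\kappa<U$ on $\partial O$. Let $\tilde U=\max(U,\varphi+\kappa)$ in $O$ and $\tilde U=U$ elsewhere. Then $\tilde U\in\S_\lambda$ and $\tilde U=\varphi+\kappa$ near $y$. Hence
$$H(x,D\tilde U)\le-\lambda\alpha\tilde U-\beta$$
for some continuous $\beta\ge0$ with $\beta(y)>0$.

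If $m$ is a Mather measure carried by $\{\alpha=0\}$, Lemma \ref{duality} gives $\int\beta\,dm\le0$. So $\beta$ vanishes on $\MM_0$, and $y\notin\MM_0$. We may therefore repeat the construction with $O$ disjoint from $\MM_0$. Then $\tilde U\in\FF_\lambda(w,E)$ and $\tilde U(y)>U(y)$, which is absurd.
\end{proof}

\begin{prop}\label{realization}
Assume \textup{($\alpha$S)}, and let $E$ be either $\varnothing$ or $\MM_0$. Let $u\in\S_*$. Suppose that the only $v\in\S_*$ with $v\ge u$ on $M$ and $v=u$ on $E$ is $u$ itself. Then there are solutions $U_\lambda$ of \eqref{HJ}, defined for all small $\lambda$, with $U_\lambda\to u$. If $E=\varnothing$, one can take for $U_\lambda$ the largest element of $\S_\lambda$.
\end{prop}

\begin{proof}
Take $w_\lambda\in\S_\lambda$ with $w_\lambda\to u$. We claim that
$$\sup\big\{\|v-w_\lambda\|_\infty:\ v\in\FF_\lambda(w_\lambda,E)\big\}\longrightarrow0.$$
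Otherwise this supremum, possibly infinite, exceeds some $\eps>0$ along a sequence $\lambda_n\to0$. The set $\FF_{\lambda_n}(w_{\lambda_n},E)$ is convex and contains $w_{\lambda_n}$. So it contains some $v_n$ with $\|v_n-w_{\lambda_n}\|_\infty=\eps$. A subsequence of $(v_n)$ converges to some $v\in\S_*$. We have $v\ge u$, $v=u$ on $E$ and $\|v-u\|_\infty=\eps$, which contradicts the assumption.

For small $\lambda$, Lemma \ref{perron} now provides a solution $U_\lambda$, and $U_\lambda\to u$. If $E=\varnothing$ and $v\in\S_\lambda$, then $\max(v,w_\lambda)\in\FF_\lambda(w_\lambda,\varnothing)$, so $v\le U_\lambda$.
\end{proof}

\subsection{A comparison principle}

For equations that are nondecreasing in $u$, results of the following type appear in \cite{JMT,CFZZ,LZ}. To let $\alpha$ change sign, we work with the logarithm of the difference of the two functions and correct it by means of \eqref{psiplus}.

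\begin{Th}\label{comparison}
Assume \textup{($\alpha$+)}. There is $r>0$ with the following property. Let $\lambda>0$, let $v\in\S_\lambda$, and let $u$ be a supersolution of \eqref{HJ} with $\lambda\|u\|_\infty\le r$. If $v\le u$ on $\MM_0$, then $v\le u$ on $M$.

If $\alpha\ge0$ on $M$, no bound on $u$ is needed.
\end{Th}

\begin{proof}
Take $\tau,\delta,\psi$ as in \eqref{psiplus}, and let $r=\tau\delta/2$. Put $F(x,p)=H(x,p)+\lambda\alpha(x)u(x)$ and $z=v-u$. With $b=\lambda/\tau$ and $\delta'=\delta/2$, we have
\begin{equation}\label{twoineq}
F(x,Dv)\le-\lambda\alpha z,\qquad b\,F(x,D\psi)\le\lambda\alpha-\lambda\delta'|\alpha|.
\end{equation}
If $\alpha\ge0$, we take instead $b=0$ and $\delta'=1$. Then \eqref{twoineq} holds whatever the size of $u$.

Suppose that $z$ has a positive maximum, at a point $x_1$. On $\{z>0\}$ define
$$\Theta_0=\log z+b(\psi-u).$$
Choose $\rho\in(0,z(x_1))$ so small that $\Theta_0\le\Theta_0(x_1)-1$ on $\{z=\rho\}$. The compact set $K=\{z\ge\rho\}$ does not meet $\MM_0$.

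\textbf{A strict subsolution where $\alpha$ vanishes.} The set $K_0=K\cap\{\alpha=0\}$ carries no Mather measure, since the support of such a measure would lie in $\MM_0$. By \eqref{minimax} with $f=0$, there is $\zeta\in C^1(M)$ such that $F(x,D_x\zeta)=H(x,D_x\zeta)<0$ on $K_0$. If $K_0$ is empty, take $\zeta=0$.

The inequality $F(x,D_x\zeta)<0$ persists in a neighborhood of $K_0$, and $|\alpha|$ is bounded away from $0$ on the rest of $K$. We can thus fix $\eta>0$ such that $\eta\|\zeta-u\|_\infty<1/4$ and
$$R(x):=-\lambda\delta'|\alpha(x)|+\eta F(x,D_x\zeta)<0\qquad\text{for all }x\in K.$$

\textbf{A test function for $u$.} Let $v_\eps$ and $\psi_\eps$ be the smooth approximations given by Proposition \ref{classical}(2). For $s<v_\eps(x)$, set
$$\Theta(x,s)=\log\big(v_\eps(x)-s\big)+b\big(\psi_\eps(x)-s\big)+\eta\big(\zeta(x)-s\big).$$
For small $\eps<\rho/2$, the function $x\mapsto\Theta(x,u(x))$ is defined on $K$ and differs from $\Theta_0$ by less than $1/2$. Its maximum over $K$ is therefore attained at a point $y$ with $z(y)>\rho$, which is interior to $K$.

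Since $\partial_s\Theta<0$, the equation $\Theta(x,\varphi(x))=\Theta(y,u(y))$ defines a $C^1$ function $\varphi$ near $y$, with $\varphi(y)=u(y)$ and $\varphi\le u$. Its differential at $y$ is the convex combination
$$D_y\varphi=\frac{aD_yv_\eps+bD_y\psi_\eps+\eta D_y\zeta}{a+b+\eta},\qquad a=\frac1{v_\eps(y)-u(y)}.$$
The supersolution property, convexity and \eqref{twoineq} give
\begin{align*}
0&\le(a+b+\eta)F(y,D_y\varphi)\\
&\le a\big(-\lambda\alpha(y)z(y)+\eps\big)+\lambda\alpha(y)+b\eps+R(y).
\end{align*}
We have $a\le2/\rho$ and $|az(y)-1|\le2\eps/\rho$. Letting $\eps\to0$ yields $\max_KR\ge0$, a contradiction.
\end{proof}

\section{The convergence results}\label{convergence}

\subsection{The largest solution}

\begin{proof}[Proof of Theorem \ref{largest}]
The elements of $\S_*$ are equi-Lipschitz, and they satisfy $\int w\,d\nu\le0$ for a measure $\nu$ of positive mass. Hence they are uniformly bounded from above. The set $\{w\in\S_*:\ w\ge w_*\}$ is then compact. Since $\S_*$ is stable under maxima (Proposition \ref{subconv}), this set has a largest element, which is $u_0$. In particular $u_0\in\S_*$. Proposition \ref{realization}, with $u=u_0$ and $E=\varnothing$, concludes the proof.
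\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) By Proposition \ref{criteria}, ($\alpha$+) holds and $\NN\ne\varnothing$. So Theorem \ref{largest} applies. The limit is a critical solution by stability.

(2) The function $t\mapsto c(H+t\alpha)$ is continuous and nondecreasing. It tends to $+\infty$ as $t\to+\infty$, because $c(H+t\alpha)\ge\min H+t\max\alpha$ for $t\ge0$. It takes the value $c_H$ at $t=0$. If $u$ solves the equation with right-hand side $c$, then $c=c(H+\lambda\alpha u)$ lies between its values at $t=\pm\lambda\|u\|_\infty$. Thus $t_*$ is well defined.

The change of unknown $u=t_*/\lambda+\tilde u$ leads to \eqref{HJ} for the Hamiltonian $H_*=H+t_*\alpha$, whose critical value is $c$. The pair $(H_*,\alpha)$ satisfies ($\alpha$+), since $\alpha\ge0$. If it had no renormalized Mather measure, Lemma \ref{key}(2) with $f=0$ would give $c(H_*+\tau\delta\alpha)\le c$. This contradicts the maximality of $t_*$. Hence Theorem \ref{largest} applies to $H_*$.
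\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that
\begin{equation}\label{Tmax}
\TT g\ \text{ is the largest element of }\ \{w\in\S_*:\ w\le g\text{ on }\MM_0\}.
\end{equation}
If $\NN=\varnothing$, then $\S_*=\S$ and $\TT g=Bg$, so this is clear. Otherwise $u_0\in\S_*$, as we have just seen. Then $\TT g$ is a critical subsolution below $u_0$, so it belongs to $\S_*$ by Lemma \ref{monotone}. It lies below $g$ on $\MM_0$, and any competitor lies below both $u_0$ and $Bg$.

Note also that $\|\TT g-\TT g'\|_\infty\le\max_{\MM_0}|g-g'|$, the right-hand side being $0$ if $\MM_0=\varnothing$.

\smallskip
(1) By \eqref{Tmax}, Proposition \ref{realization} applies to $u=\TT g$ and $E=\MM_0$.

\smallskip
(2) It is enough to prove that every subsequence has a further subsequence along which the conclusion holds. The $u_n$ are equi-Lipschitz. After extraction we may write $u_n=k_n+v_n$, where the constants $k_n$ tend to some $k\in[-\infty,+\infty]$ and $v_n\to v\in\S$. For large $n$, Theorem \ref{comparison} applies to $u_n$.

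\textbf{The limit $k$ is finite.} Then $u_n\to u=k+v$, and $u\in\S_*$ by Proposition \ref{subconv}. Hence $u\le\TT u$ by \eqref{Tmax}.

Let $\eps>0$. By ($\alpha$+) we have $\TT u-\eps\in\S_*$. So there are $w_n\in\S_{\lambda_n}$ converging to $\TT u-\eps$. For large $n$ we have $w_n\le u_n$ on $\MM_0$, and therefore on $M$. In the limit, $\TT u-\eps\le u$. Thus $u=\TT u$, and $u_n-\TT u_n\to0$.

\textbf{The limit $k$ is infinite.} Let $f$ be the constant $-1$ if $k=-\infty$, and $+1$ if $k=+\infty$. We have $\int f\,d\nu<0$ for all $\nu\in\NN$. In the first case this is ($\alpha$+). In the second case, ($\alpha$+) and the inequalities $\int u_n\,d\nu\le0$ force $\NN$ to be empty. So Lemma \ref{key}(2) applies to $f$.

Let $w\in\S$ satisfy $w<v$ on $\MM_0$, and put $s_n=\lambda_n|k_n|$, which tends to $0$. With the notation of Lemma \ref{recovery},
$$\frac{\lambda_n}{s_n}\big(w^{s_n}+k_n\big)-f=\frac{w^{s_n}}{|k_n|}\longrightarrow0.$$
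For large $n$, the function $w^{s_n}+k_n$ thus belongs to $\S_{\lambda_n}$. It lies below $u_n$ on $\MM_0$, and therefore on $M$. Subtracting $k_n$ and passing to the limit, we get $w\le v$.

This shows that $\MM_0\ne\varnothing$, since otherwise $w=v+1$ would be allowed. Taking $w=Bv-\eps$ shows that $Bv\le v$, hence $Bv=v$. Finally $\TT u_n=Bu_n$ for large $n$, because either $u_0\equiv+\infty$ or $Bu_n\to-\infty$. Consequently
$$u_n-\TT u_n=v_n-Bv_n\longrightarrow v-Bv=0.$$

\smallskip
(3) If $(u_\lambda)$ converges on $\MM_0$, then $(\TT u_\lambda)$ converges on $M$. For a bounded family we conclude by (2).

Now let $\alpha\ge0$, and let $(u_\lambda)$ be any family of solutions that converges on $\MM_0$. Let $w$ be a critical solution. Choose $C\ge\|w\|_\infty$ such that $w-C\le u_\lambda\le w+C$ on $\MM_0$ for all small $\lambda$. The function $w-C\le0$ is a subsolution of \eqref{HJ}, and $w+C\ge0$ is a supersolution. By the last part of Theorem \ref{comparison}, both inequalities hold on $M$. So the family is bounded for small $\lambda$.
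\end{proof}

\begin{oss}
For $\alpha\ge0$, the theorem also describes the solutions for which $\lambda_nu_n$ is merely bounded. Along a subsequence, $\lambda_nu_n$ converges to a constant $t$, and $c(H+t\alpha)=c_H$. Item (2) then applies to $u_n-t/\lambda_n$ and the Hamiltonian $H+t\alpha$.
\end{oss}

\section{An explicit formula for $u_0$}\label{formula}

The next statement extends the formulas of \cite{DFIZ,Z}, and the second half of its proof is modelled on theirs. Since the measures $\nu$ are supported in $\A$, one may replace $\Phi$ by the Peierls barrier.

\begin{Th}\label{explicit}
Assume \textup{($\alpha$+)} and $\NN\ne\varnothing$. Then, for all $x\in M$,
$$u_0(x)=\min_{\nu\in\NN}\frac1{\nu(M)}\int_M\Phi(y,x)\,d\nu(y).$$
\end{Th}

\begin{proof}
Fix $x$ and call $\ell$ the right-hand side. The minimum exists because $\NN$ is compact. If $w\in\S_*$, the critical subsolution $w(x)-\Phi(\cdot,x)$ lies below $w$. By Lemma \ref{monotone},
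$$w(x)\,\nu(M)-\int\Phi(y,x)\,d\nu(y)\le\int w\,d\nu\le0$$
for all $\nu\in\NN$. Hence $u_0(x)\le\ell$. Conversely, $\ell-\Phi(\cdot,x)$ belongs to $\S_*$ and takes the value $\ell$ at $x$.
\end{proof}

\begin{example}
Let $H(x,p)=\|p\|_x^2-V(x)$, with $\min V=0$. Then $c_H=0$, $I(m)=\int V\,dm$, $\A=\{V=0\}$ and $\MM_0=\{V=\alpha=0\}$. By Proposition \ref{criteria}(4) and Lemma \ref{duality}, condition ($\alpha$+) means that $\alpha\ge-CV$ for some constant $C\ge0$.

Suppose that $\alpha\ge0$. Let $Y$ be the closed set of limits of sequences $(x_n)$ with $\alpha(x_n)>0$ and $V(x_n)/\alpha(x_n)\to0$. Taking $m_n=\delta_{x_n}$ shows that $\delta_y\in\NN$ for all $y\in Y$. On a compact set disjoint from $Y$ we have $\alpha\le CV$ for some $C$, so every $\nu\in\NN$ is supported in $Y$. Therefore
$$u_0=\min_{y\in Y}\Phi(y,\cdot).$$

For instance, on $\R/2\pi\mathbb Z$ take $V=\sin^4x$ and $\alpha_\pm=(1\pm\cos x)\sin^2x$. Both functions vanish on $\A=\{0,\pi\}$, so Mather measures do not distinguish them. However $V/\alpha_\pm=1\mp\cos x$. The largest solution converges to $\Phi(0,\cdot)$ for $\alpha_+$, and to $\Phi(\pi,\cdot)$ for $\alpha_-$. These limits differ, since $\Phi(0,\pi)=\pi/2$. By contrast, among functions $\alpha\ge0$ that are positive on $\A$, the limit for such Hamiltonians does not depend on $\alpha$ \cite{Z}.
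\end{example}

\section{A counterexample in the borderline case}\label{counter}

We now prove Theorem \ref{sharp}. The Aubry set will be a circle, on which other circles accumulate. The $n$-th circle imposes a constraint that is strongest when $\lambda$ is close to $100^{-n}$. These constraints push the solutions alternately up and down.

\subsection{The construction}
Let $M=(\R/2\pi\mathbb Z)^2$, with coordinates $(x,y)$, and let $\langle\cdot\rangle$ denote the mean in $x$. For $n\ge1$ put
$$w(x)=-4\sin2x,\qquad b_n(x)=(-1)^n-\tfrac32\sin2x.$$
For every constant $k$,
\begin{equation}\label{means}
\begin{gathered}
\langle(w+k)\cos x\rangle=0,\qquad\langle(w+k)\sin x\cos x\rangle=-1,\\
\langle(w+k)b_n\rangle=(-1)^nk+3.
\end{gathered}
\end{equation}

The intervals $K_n=2^{-n}[\frac34,\frac54]$ are pairwise disjoint. Let $\chi_n(y)$ be a smooth function with values in $[0,1]$, supported in $K_n$ and equal to $1$ on $J_n=2^{-n}(\frac78,\frac98)$. Let $V_0(y)\ge0$ be a smooth function on the circle whose zeros are exactly $0$ and the points $2^{-n}$, $n\ge1$.

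Let $\eta\in(0,1]$ be an absolute constant, to be fixed below. Choose $\eps_n>0$ such that
\begin{equation}\label{epsn}
\eps_n\|\chi_n\|_{C^n}\le\min\Big(2^{-n}\eta,\ \min_{K_n\setminus J_n}V_0\Big).
\end{equation}
Set $\lambda_n=100^{-n}$, $r_n=\lambda_n\eps_n$ and $a_n=\cos x+r_nb_n$. We define
$$\alpha(x,y)=\sum_{n\ge1}\eps_n\chi_n(y)a_n(x),\qquad V(y)=V_0(y)+\sum_{n\ge1}r_n^2\chi_n(y),$$
$$H(x,y,p)=q_1+\eta|q|^2-V(y),\qquad\text{where }q=p-\big(w'(x),0\big).$$
By \eqref{epsn} these functions are smooth, and $H$ is Tonelli. The function $V$ vanishes only at $y=0$.

The function $w$ satisfies $H(x,y,Dw)=-V$. Let $m$ be the uniform measure on $\Gamma=\{y=0\}$. Then $\int H(x,y,D\varphi)\,dm\ge0$ for all $\varphi\in C^1(M)$. It follows that $c_H=0$ and that $m$ is a Mather measure. By Lemma \ref{duality} and Theorem \ref{aubry}, Mather measures are supported in $\A$, and $\A\subset\Gamma$. Since $\alpha=0$ on $\Gamma$, we get $\A=\MM_0=\Gamma$.

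A function $u=w+v$ belongs to $\S_\lambda$ if and only if
\begin{equation}\label{eqv}
\partial_xv+\eta|Dv|^2+\lambda\alpha(w+v)\le V.
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}

\textbf{All masses vanish.} Fix $\theta\in(0,1)$ and a sign $\pm$. Let $\phi(x)$ be a periodic function with $\phi'=\pm\cos x+\theta(|\cos x|-2/\pi)$. Since $r_n\to0$, there is $N$ such that $\phi'+\theta/2\le\pm a_n+\theta|a_n|$ for all $n\ge N$. We claim that, for small $\tau>0$, the $C^1$ function $\psi=w+\tau\sum_n\eps_n\chi_n\phi$ satisfies
$$H(x,y,D\psi)\le\tau\big(\pm\alpha+\theta|\alpha|\big).$$
If $y\in J_n$ with $n\ge N$, the left-hand side is at most $\tau\eps_n(\phi'+\tau\phi'^2)$, and the claim holds once $\tau\|\phi'\|_\infty^2\le\theta/2$. At all other points, \eqref{epsn} and the positivity of $V$ on $K_1\cup\dots\cup K_N$ show that every term other than $-V$ is bounded in absolute value by $C\tau V$, with $C$ independent of $\tau\le1$. This proves the claim.

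Lemma \ref{key}(1) now gives $|\nu(M)|\le\theta$ for all $\nu\in\NN$. As $\theta$ is arbitrary, (1) follows.

\smallskip
\textbf{Bounded solutions exist.} Let $0<\lambda\le1/10$. Choose $j\ge1$ with $\lambda/\lambda_j\in[\frac1{10},10]$, and put $k=-2(-1)^j$. Fix $n$, and write $\sigma=\lambda\eps_n$ and $r=r_n$. Both numbers are at most $\eta$. We have
\begin{equation}\label{margin}
\sigma r\big((-1)^nk+3\big)\le\tfrac12(\sigma^2+r^2).
\end{equation}
Indeed, for $n=j$ the left-hand side is $\sigma r$. For $n\ne j$ it is at most $5\sigma r$, and $\sigma/r=\lambda/\lambda_n\notin(\frac1{10},10)$.

Let $P$ be the periodic function of mean zero with $P'=-(w+k)\cos x$. An integration by parts and \eqref{means} give $\langle P\cos x\rangle=-1$. Put
$$G=\sigma r\,b_n(w+k)+\sigma^2P\cos x.$$
By \eqref{means} and \eqref{margin}, $\langle G\rangle\le\frac12(r^2-\sigma^2)$. Let $Q$ be the periodic function of mean zero with $Q'=\langle G\rangle-G$, and set $\phi_n=\sigma P+Q$. With absolute constants, $\|Q\|_{C^1}\le C\sigma(\sigma+r)$ and $\|\phi_n\|_{C^1}\le C\sigma$. Hence
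\begin{align*}
\phi_n'+\eta\phi_n'^2+\sigma a_n(w+k+\phi_n)&=\langle G\rangle+\eta\phi_n'^2+\sigma^2r\,b_nP+\sigma a_nQ\\
&\le\tfrac12(r^2-\sigma^2)+C_0\eta\sigma^2,
\end{align*}
where $C_0\ge1$ is an absolute constant. We fix $\eta=1/(2C_0)$. The right-hand side is then at most $r_n^2$.

The series $v=k+\sum_n\chi_n(y)\phi_n(x)$ converges in $C^1$. We have just shown that $v$ satisfies \eqref{eqv} when $y\in J_n$. When $y\in K_n\setminus J_n$, the left-hand side of \eqref{eqv} is at most $C\lambda\eps_n\|\chi_n\|_{C^1}\le C\lambda V$. At all other points it is zero. So $w+v\in\S_\lambda$ for all small $\lambda$.

Let $u\in\FF_\lambda(w+v,\Gamma)$. Then $|u|\le6$ on $\Gamma$. The quadratic growth of $H$ gives $\|Du\|_\infty\le C(1+\|u\|_\infty^{1/2})$, with $C$ independent of $\lambda$. These two facts bound $\|u\|_\infty$ independently of $u$ and $\lambda$. Lemma \ref{perron} now yields (2).

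\smallskip
\textbf{No family converges.} Suppose that a family of solutions $u_\lambda$ converges to some $u$ as $\lambda\to0$. Put $v_n(x)=u_{\lambda_n}(x,2^{-n})-w(x)$. By Proposition \ref{classical}(2), we may drop the quadratic term in \eqref{eqv} and restrict the inequality to the circle $y=2^{-n}$. Writing $r=r_n$, we obtain
\begin{equation}\label{circle}
v_n'+r(\cos x+rb_n)(w+v_n)\le r^2\qquad\text{for almost every }x.
\end{equation}
In particular $v_n'\le Cr_n$. Since $v_n$ is periodic, its oscillation tends to $0$. So $v_n$ converges uniformly to the constant $k=u(0,0)$.

Multiply \eqref{circle} by $e^{r\sin x}$ and take the mean. The term $e^{r\sin x}(v_n'+rv_n\cos x)$ is the derivative of a periodic function, so it has mean zero. By \eqref{means}, $\langle e^{r\sin x}w\cos x\rangle=-r+O(r^2)$. After division by $r^2$ we are left with
$$-1+\langle(w+k)b_n\rangle\le1+o(1).$$
By \eqref{means} again, this says that $(-1)^nk\le-1+o(1)$. Even values of $n$ give $k\le-1$, and odd values give $k\ge1$. This contradiction proves (3). \qed

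\end{document}
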